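\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Pm}{P^{\mathfrak{m}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{The Graph Permanent and the Motivic Feynman Period in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
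The graph permanent of Crump, DeVos and Yeats is a residue modulo $3$ attached to a Feynman graph of $\phi^4$ theory, and Crump extended it to every odd prime. It was conjectured to depend only on the four-dimensional Feynman period, and what it measures was left open.

We show that it measures the Feynman period in \emph{two} dimensions. For all primitive log-divergent graphs, the motivic two-dimensional period determines the graph permanent at every odd prime, including $3$. Under Grothendieck's period conjecture, so does the real number. In contrast, for every prime $p\ge5$ we construct two planar primitive graphs, outside $\phi^4$ theory, with equal four-dimensional periods and different permanents at $p$. We also prove an infinite family of two-dimensional identities between $\phi^4$ graphs, which accounts for previously unexplained coincidences of permanents.
\end{abstract}

\section{Introduction}

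Let $G$ be a primitive graph with $\ell$ loops. This means that $G$ has $\ell+1$ vertices, $2\ell$ edges and no subdivergences (Definition~\ref{primdef}). The main examples are the primitive $\phi^4$ graphs, which arise by deleting a vertex from an internally 6-edge-connected 4-regular graph. The \emph{period of $G$ in $D$ dimensions} is
\begin{equation}\label{perioddef}
P_D(G)=\int_{a_e>0,\ a_{e_0}=1}\frac{\prod_{e\ne e_0}a_e^{D/4-1}\,da_e}{\Psi^{D/2}},
\qquad \Psi=\sum_{T}\prod_{e\notin T}a_e ,
\end{equation}
where $T$ runs over spanning trees and $e_0$ is any edge. It converges for all $D>0$ (see \cite{Hepp}). The usual Feynman period \cite{census} is $P_4(G)$.

Crump, DeVos and Yeats \cite{CDY} attached to $G$ a residue modulo $3$, the \emph{graph permanent}, which appears implicitly in work of Alon, Linial and Meshulam \cite{ALM}. They showed that it behaves like the period under completion, planar duality, the Schnetz twist and products. They conjectured that primitive $\phi^4$ graphs with equal $P_4$ have equal permanents, and they left open which feature of the period the permanent detects.

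Crump \cite{Crump} extended the invariant to a residue at every odd prime $p$, expressed it as a point count, and extended the conjecture. His tables contain coincidences which no identity of periods explains, such as $P_{6,1}$ with $P_{6,4}$ and $P_{8,1}$ with $P_{8,40}$ (the names are those of \cite{census}). He also observed that a few of his sequences match modular forms of weight $\ell$ whose level is a power of $2$. Panzer and Yeats \cite{PY} proved that the square of the permanent at $p$ is congruent, up to sign, to the term of index $(p-1)/2$ of their Martin sequence. That explains the symmetries of the permanent combinatorially, but it does not derive the permanent from the value of a period.

We show here that the period which governs the permanent is $P_2$. The symmetries in \cite{CDY} hold in every dimension, so they cannot distinguish $P_2$ from $P_4$. As is usual in this subject, we separate geometry from transcendence by working with motivic periods \cite{Brown}; the definition is recalled in Section~\ref{motivic}. We prove the following.

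\begin{theorem*}
Let $G$ and $G'$ be primitive graphs, and let $G$ have $\ell$ loops.
\begin{itemize}
\item There is a simple motive $M(G)$ over $\Q$, of weight $\ell-1$ and with good reduction away from $2$, which determines $P_2(G)$ up to a rational factor. For every odd prime $p$, its trace of Frobenius modulo $p$ is the graph permanent of $G$ at $p$ (Theorem~\ref{motive}).
\item If the motivic two-dimensional periods of $G$ and $G'$ are equal, or merely proportional, then their graph permanents agree at every odd prime. More generally, every linear relation among these periods splits according to the permanents (Theorem~\ref{main}).
\item Grothendieck's period conjecture implies the same for the real numbers $P_2(G)$ (Corollary~\ref{real}).
\end{itemize}
In four dimensions the situation is different.
\begin{itemize}
\item For every prime $p\geq5$ there are planar primitive graphs $G$ and $G'$ with $P_4(G)=P_4(G')$ whose graph permanents at $p$ differ (Theorem~\ref{fourd}).
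\end{itemize}
\end{theorem*}

\noindent The conjecture of \cite{CDY} thus holds for motivic periods in two dimensions, at all odd primes and with no bound on vertex degrees. We do not settle it as originally stated, for $P_4$ and $\phi^4$ graphs: our four-dimensional examples have vertices of large degree, and they do not cover $p=3$. They do show that any proof of Crump's extension must use the degree bound.

The proofs use the double cover of projective space branched along the graphic arrangement of $G$. Duhr, Klemm, Loebbert, Nega and Porkert \cite{DKLNP} interpreted two-dimensional fishnet integrals as volumes of such covers. The description of Frobenius on a double cover by a polynomial coefficient is classical (see \cite{Stienstra}), and we resolve the singularities much as Cynk and Hulek do \cite{CH}. The feature special to graphs is that a graphic arrangement has the same intersection pattern in every characteristic. Hence no odd prime is exceptional, which is essential because the original invariant concerns the single prime $3$.

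The theorem suggests looking for two-dimensional identities behind Crump's coincidences, and we end the introduction with a family of them. Let $Z_n$ be the zigzag graph with $n$ loops. Let $B_n$ be obtained from an $n$-cycle by replacing each vertex with a pair of vertices, replacing each edge with a $K_{2,2}$, and deleting one vertex. Both are $\phi^4$ graphs.

\begin{theorem*}
For $n\ge3$ we have $P_2(Z_{2n-2})=2^{\,n-3}P_2(B_n)$, and the two graphs have the same graph permanent at every odd prime.
\end{theorem*}

\noindent This is Theorem~\ref{landen}. The cases $n=4$ and $n=5$ are the pairs $P_{6,1},P_{6,4}$ and $P_{8,1},P_{8,40}$.

\section{A double cover construction.}

Throughout, $p=2r+1$ is an odd prime and $\chi$ is the Legendre symbol modulo $p$.

\begin{definition}\label{primdef}
A loop-free graph $G=(V,E)$ is \emph{primitive} with $\ell\geq3$ loops if $|V|=\ell+1$, $|E|=2\ell$, and every $A\subsetneq V$ with $|A|\ge2$ spans at most $2|A|-3$ edges. We put $d=\ell-1$.
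\end{definition}

Orient the edges and choose a special vertex $w$. Take a variable $z_v$ for each $v\ne w$, put $z_w=0$, and let
\[ f=f_G=\prod_{(u,v)\in E}(z_u-z_v). \]
This is a form of degree $2d+2$ on $\PP^d$. Changing $w$ is a linear change of coordinates, and reversing an edge changes the sign of $f$. We fix these choices for each graph; the results hold for any of them.

\begin{definition}[\cite{CDY,Crump}]
Replace each edge of $G$ by $r$ parallel edges, delete the row of $w$ from the signed incidence matrix, and stack $p-1$ copies of the result. The \emph{graph permanent of $G$ at $p$} is the permanent of this square matrix, taken modulo $p$ and up to sign. The list of these residues over all odd primes is the \emph{extended graph permanent}.
\end{definition}

The invariant of \cite{CDY} is the case $p=3$. Let $h_p(G)$ be the coefficient of $\prod_{v\neq w}z_v^{p-1}$ in $f^r$.

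\begin{lem}\label{coefficient}
The graph permanent of $G$ at $p$ is $\pm h_p(G)$, and
\[ h_p(G)\equiv(-1)^d\sum_{z\in\PP^d(\F_p)}\chi(f(z))\pmod p. \]
\end{lem}

\begin{proof}
The permanent of a matrix $(m_{ij})$ is the coefficient of $\prod_it_i$ in $\prod_j\sum_im_{ij}t_i$. For our matrix this product is $\pm f^r$, evaluated at $z_v=t_{v,1}+\dots+t_{v,p-1}$. The permanent is therefore $\pm(p-1)!^{\,\ell}h_p(G)$, and Wilson's Theorem gives the first claim.

The sum of a monomial over $\F_p^\ell$ vanishes unless all of its exponents are positive multiples of $p-1$. Since $f^r$ has degree $\ell(p-1)$, its sum over $\F_p^\ell$ is $(-1)^\ell h_p(G)$. Finally, $f^r\equiv\chi(f)$, and each projective point has $p-1$ representatives.
\end{proof}

A \emph{2-sum} $G_1\oplus G_2$ is formed by identifying an edge of $G_1$ with an edge of $G_2$ and then deleting that edge. Planar duals and 2-sums of primitive graphs are primitive, and
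\begin{equation}\label{known}
P_D(G^*)=P_D(G),\qquad P_4(G_1\oplus G_2)=P_4(G_1)P_4(G_2);
\end{equation}
see \cite{census,Hepp}. The corresponding facts about the permanent come from \cite{CDY,Crump}. We include short proofs, since we need them without a degree bound.

\begin{lem}\label{dualsum}
We have $h_p(G^*)\equiv\pm h_p(G)$ and $h_p(G_1\oplus G_2)\equiv\pm h_p(G_1)h_p(G_2)$ modulo $p$.
\end{lem}

\begin{proof}
Up to sign, $h_p(G)$ is congruent to the sum of $\prod_e\chi(x_e)$ over the cut space of $G$ in $\F_p^E$. The Fourier transform of $\chi$ is $\chi$ times a Gauss sum whose square is $\pm p$. As $|E|=2\ell$, Poisson summation shows that the sum over the cut space equals the sum over the cycle space, up to sign. This proves the first claim.

For the second, let the identified edge be $uw$. Then $f=\pm(f_{G_1}/z_u)(f_{G_2}/z_u)$. In $(f_{G_i}/z_u)^r$, the coefficient of $\prod_{v\ne u,w}z_v^{p-1}$ is $h_p(G_i)z_u^r$, and the claim follows.
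\end{proof}

The same polynomial $f$ computes the two-dimensional period.

\begin{lem}\label{position}
In any affine chart $z_u=1$ of $\PP^d$, with Lebesgue measure,
\[ P_2(G)=\pi\int_{\C^d}\frac{1}{|f|}. \]
\end{lem}

\begin{proof}
Since $f$ has degree $2d+2$, the right side does not depend on the chart, so we may assume that $e_0=uw$ is an edge. Write $z_e$ for the factor of $f$ belonging to $e$. With $x_{e_0}=1$, consider
\[ \int_{z\in\C^\ell}\int_{x_e>0}\exp\Big(-\sum_ex_e|z_e|^2\Big)\prod_{e\ne e_0}x_e^{-1/2}dx_e . \]
By the matrix-tree theorem, the Gaussian integral over $z$ is $\pi^\ell/\sum_T\prod_{e\in T}x_e$. After substituting $x_e=1/a_e$, the whole expression becomes $\pi^\ell P_2(G)$. Integrating first over $x$ instead gives
\[ \pi^{\ell-1/2}\int_{\C^\ell}\frac{|z_u|e^{-|z_u|^2}}{|f|}
=\pi^{\ell-1/2}\int_{\C}\frac{e^{-|z_u|^2}}{|z_u|}\int_{\C^d}\frac1{|f|}
=\pi^{\ell+1}\int_{\C^d}\frac1{|f|}. \qedhere\]
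\end{proof}

Lemmas~\ref{coefficient} and \ref{position} both concern the double cover $X_0$ of $\PP^d$ given by $y^2=f$. It is singular, but primitivity allows us to resolve it without changing the cohomology of its structure sheaf.

\begin{prop}\label{model}
There are a smooth projective scheme $X=X_G$ over $\Z[1/2]$ and a birational morphism $X\to X_0$ such that
\[ H^i(X_{0,k},\OO)\longrightarrow H^i(X_k,\OO) \]
is an isomorphism for all $i$, where $k$ is $\Q$ or any $\F_p$ with $p$ odd. These spaces have dimension one for $i=0,d$ and vanish otherwise.
\end{prop}

\begin{proof}
We work over $\Z[1/2]$. A smooth projective scheme $Y$ with a line bundle $\LL$ and a section $s$ of $\LL^2$ has an associated double cover, whose structure sheaf pushes forward to $\OO\oplus\LL^{-1}$. The cover $X_0$ comes from $(\PP^d,\OO(d+1),f)$, which gives the stated dimensions.

Let $\beta:Y'\to Y$ blow up a smooth centre of codimension $c$, with exceptional divisor $E'$. Suppose that $s$ vanishes along the centre to order
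\begin{equation}\label{mild}
m\le2c-1 .
\end{equation}
Put $j=\lfloor m/2\rfloor$ and $\LL'=\beta^*\LL(-jE')$. Then $\beta^*s$ defines a section $s'$ of $\LL'^2$, vanishing to order $0$ or $1$ along $E'$, and the new double cover maps birationally to the old one. For $0\le j\le c-1$ the natural map $\OO\to R\beta_*\OO(jE')$ is an isomorphism, over any field. By the projection formula, the two covers have the same cohomology of $\OO$ over $k$. It remains to reach a smooth cover by steps satisfying \eqref{mild}.

A nonempty intersection of hyperplanes $z_e=0$ in $\PP^d$ corresponds to a partition of $V$ into at least two connected blocks $A$. It is the locus where $z$ is constant on each block. It is therefore smooth over $\Z$, and the lattice of intersections is the same in every characteristic. Its codimension is $c=\sum(|A|-1)$, and the number $m$ of hyperplanes containing it is the number of edges inside blocks. Primitivity gives $m\le2c-1$.

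Blow up the strict transforms of these intersections, for $c\ge2$, in order of increasing dimension. This is the construction of De Concini and Procesi \cite{DCP}, and by the previous paragraph it can be carried out over $\Z$. Each centre is smooth and lies in no earlier exceptional divisor, so the order of vanishing along it is the number $m$ above. At the end, the zero divisor of the section is reduced and has relative simple normal crossings.

If two components of this divisor meet, blow up their intersection. Here $c=m=2$. The two components become disjoint, no new component appears, and the crossings stay normal. After finitely many steps the zero divisor is smooth over $\Z[1/2]$, and then so is the double cover.
\end{proof}

Let $\omega=dz/y$, where $dz$ is the wedge of the $d$ coordinate differentials in a chart $z_u=1$.

\begin{corollary}\label{twofacts}
The form $\omega$ spans the space of regular $d$-forms on $X_\Q$, and
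\[ P_2(G)=\pm\frac{i^d\pi}{2^{\ell}}\int_{X(\C)}\omega\wedge\overline\omega,
\qquad |X(\F_p)|\equiv1+(-1)^dh_p(G)\pmod p. \]
\end{corollary}

\begin{proof}
The integral formula is Lemma~\ref{position}. The integral is finite, so $\omega$ has no poles. The space of regular $d$-forms has dimension one by Proposition~\ref{model} and Serre duality.

The number of points of a projective scheme over $\F_p$ is congruent modulo $p$ to the alternating sum of the traces of Frobenius on the spaces $H^i(\OO)$ \cite{Fulton}. Hence $|X(\F_p)|\equiv|X_0(\F_p)|=\sum_{z\in\PP^d(\F_p)}(1+\chi(f(z)))$, and Lemma~\ref{coefficient} applies.
\end{proof}

\section{Motivic Interpretation}\label{motivic}

We treat motives through their realizations, as in \cite{FPR}, so that no conjecture on algebraic cycles is needed.

\begin{definition}
A \emph{system} $M$ of weight $n$ consists of
\begin{itemize}
\item a rational Hodge structure $M_B$ of weight $n$;
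\item a rational vector space $M_\dR$ with a filtration $F$, and a filtered \emph{comparison isomorphism} $M_\dR\otimes\C\cong M_B\otimes\C$;
\item for each prime $p$, a continuous action of $\mathrm{Gal}(\overline\Q/\Q)$ on $M_p=M_B\otimes\Q_p$ which is de Rham at $p$, and a filtered isomorphism $D_\dR(M_p)\cong M_\dR\otimes\Q_p$.
\end{itemize}
Morphisms respect all of these data.
\end{definition}

Direct sums of systems form a Tannakian category over $\Q$, with fibre functors $M\mapsto M_B$ and $M\mapsto M_\dR$. We use three standard facts of $p$-adic Hodge theory \cite{Faltings,Fontaine,Tsuji}. Let $Y$ be smooth and projective over $\Q$.
\begin{enumerate}
\item[(a)] The cohomology $H^n(Y)$ is a system of weight $n$, compatibly with pullbacks, cup products and Chern classes. We call its subsystems \emph{motives}.
\item[(b)] If $Y$ has good reduction at $p$, then $M_p$ is crystalline for every subsystem $M$ of $H^n(Y)$. So $M_\dR\otimes\Q_p$ carries a Frobenius operator $\varphi_p$, which is functorial in $M$. The reduction of $Y$ has $\sum_n(-1)^n\tr(\varphi_p\mid H^n(Y))$ points over $\F_p$.
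\item[(c)] Crystalline representations are weakly admissible. In particular, if $F^jM_\dR=M_\dR$, then every eigenvalue of $\varphi_p$ has valuation at least $j$.
\end{enumerate}

\begin{lem}\label{top}
Let $H\subseteq H^n(Y)$ be a motive with $\dim F^nH_\dR=1$. Then $H$ has a unique simple subsystem $H^{\mathrm{top}}$ containing this line. If $Y$ has good reduction at $p$, then
\[ \tr(\varphi_p\mid H^{\mathrm{top}})\equiv\tr(\varphi_p\mid H)\pmod{p\Z_p}. \]
\end{lem}

\begin{proof}
By (a), the polarization of $H^n(Y)$ defined by an ample class is a morphism of systems. Taking orthogonal complements, we see that $H$ is a direct sum of simple systems. Exactly one summand has $F^n\ne0$. It is unique because two simple subsystems which intersect nontrivially are equal.

The other summands have Hodge number $h^{n,0}=0$, and hence $h^{0,n}=0$. So $F^1$ is the whole space for each of them, and by (c) their traces lie in $p\Z_p$.
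\end{proof}

\begin{definition}
For a primitive graph $G$, with $X=X_G$, let
\[ M(G)=H^d(X)^{\mathrm{top}},\qquad N(G)=\big(H^d(X)\otimes H^d(X)\big)^{\mathrm{top}}. \]
These are the simple motives containing $\omega$ and $\omega\otimes\omega$. The second lies in $H^{2d}(X\times X)$.
\end{definition}

\begin{theorem}\label{motive}
For every primitive graph $G$ and every odd prime $p$,
\[ \tr(\varphi_p\mid M(G))\equiv h_p(G),\qquad \tr(\varphi_p\mid N(G))\equiv h_p(G)^2\pmod p. \]
If $M(G)\cong M(G')$, then $G$ and $G'$ have the same extended graph permanent, and $P_2(G)/P_2(G')$ is rational.
\end{theorem}

\begin{proof}
By Proposition~\ref{model}, $X$ has good reduction at $p$, and $H^n(X_\Q,\OO)=0$ for $n\ne0,d$. For these $n$ we have $F^1H^n_\dR=H^n_\dR$, so the trace on $H^n(X)$ is divisible by $p$. Comparing (b) with Corollary~\ref{twofacts} gives $\tr(\varphi_p\mid H^d(X))\equiv h_p(G)$. Both congruences now follow from Lemma~\ref{top}, and the statement about permanents follows from Lemma~\ref{coefficient}.

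The endomorphisms of $M=M(G)$ form a division algebra acting on the line $\Q\omega$, so this algebra is $\Q$. Hence a pairing $M\otimes M\to\Q(-d)$ is unique up to a rational factor. The cup product gives one, and it is nonzero since $\int\omega\wedge\overline\omega\ne0$. An isomorphism $M(G)\to M(G')$ therefore preserves the weight $d$, preserves the cup product up to a rational factor, and sends $\omega$ to a rational multiple of $\omega'$. By Corollary~\ref{twofacts}, the ratio of the periods is rational.
\end{proof}

\begin{rem}
Since $h^{0,d}=1$, weak admissibility allows at most one eigenvalue of $\varphi_p$ on $M(G)$ to be a $p$-adic unit. So the graph permanent at $p$ is nonzero exactly when $M(G)$ has a unit root at $p$. This is the geometric meaning of the certificate for modulo $p$ orientations in \cite{ALM,CDY}.
\end{rem}

We now recall motivic periods, following \cite{Brown}. Consider the Tannakian category generated by all motives. Let $\mathcal P$ be the ring of functions on the scheme of tensor isomorphisms from its de Rham fibre functor to its Betti fibre functor. This ring is spanned by the \emph{matrix coefficients} $[M,v,\sigma]$, where $v\in M_\dR$ and $\sigma\in M_B^\vee$. Evaluation at the comparison isomorphism is a ring homomorphism
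\[ \per:\mathcal P\to\C,\qquad [M,v,\sigma]\mapsto\int_\sigma v . \]
Grothendieck's period conjecture asserts that the comparison isomorphism is Zariski dense in the torsor of motivic periods \cite[\S7.5]{Andre}. It implies that $\per$ is injective.

The cycle $\{(x,\overline x)\}\subset X(\C)\times X(\C)$ defines a linear form $\sigma$ on $H^d(X)_B\otimes H^d(X)_B$. Since $\omega$ is defined over $\Q$, its value on $\omega\otimes\omega$ is $\int\omega\wedge\overline\omega$. (Such integrals are the single-valued periods studied in \cite{BD}.) Let $\varepsilon$ be the nontrivial rank one summand of $H^0(\mathrm{Spec}\,\Q(i))$, and let $\iota$ be its matrix coefficient with $\per(\iota)=i$.

\begin{definition}
The \emph{motivic two-dimensional period} of $G$ is
\[ \Pm(G)=\pm2^{-\ell}\,\iota^d\,\big[H^d(X)\otimes H^d(X),\ \omega\otimes\omega,\ \sigma\big]\in\mathcal P, \]
with the sign of Corollary~\ref{twofacts}. Thus $P_2(G)=\pi\per\Pm(G)$. We leave out the factor $\pi$ because it is common to all graphs.
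\end{definition}

\section{Invariance Under Identities of Periods}

We first treat arbitrary identities in two dimensions. We then give a new family of them within $\phi^4$ theory, and finally turn to four dimensions.

\subsection{Primitive graphs in two dimensions}

Call two primitive graphs \emph{equivalent} if they have the same loop number and the same extended graph permanent.

\begin{theorem}\label{main}
Let $G_1,\dots,G_n$ be primitive graphs, and suppose that $\sum_jc_j\Pm(G_j)=0$ with $c_j\in\Q$. Then the part of this sum belonging to each equivalence class is zero. In particular, if $\Pm(G)$ is a rational multiple of $\Pm(G')$, then $G$ and $G'$ have the same graph permanent at every odd prime.
\end{theorem}

\begin{proof}
Since $\omega\otimes\omega$ lies in $N(G)$, the element $\Pm(G)$ is a matrix coefficient of the simple system $N(G)\otimes\varepsilon^{\otimes d}$.

The spaces of matrix coefficients of pairwise non-isomorphic simple systems are linearly independent. To see this, let $\mathcal G$ be the Tannakian group of the Betti functor. The comparison isomorphism identifies $\mathcal P\otimes\C$ with $\OO(\mathcal G)\otimes\C$. It sends the coefficients of a simple system $M$ into the complexification of the $M_B$-isotypic part of the regular representation $\OO(\mathcal G)$, and distinct isotypic parts are independent.

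The relation therefore splits according to the isomorphism class of $N(G)\otimes\varepsilon^{\otimes d}$. This class determines the weight $2d$, and hence both the loop number and $N(G)$. By Theorem~\ref{motive}, it then determines $h_p(G)^2$ modulo $p$ for every odd prime $p$. It thus determines $h_p(G)$ up to sign, which is the graph permanent. The last assertion follows because $\Pm(G)\ne0$, its value under $\per$ being positive.
\end{proof}

The sign ambiguity in the definition of the permanent fits this argument exactly, since the period is quadratic in $\omega$.

\begin{corollary}\label{real}
Assume Grothendieck's period conjecture. Then Theorem~\ref{main} holds with the real numbers $P_2(G)$ in place of $\Pm(G)$. In particular, primitive graphs with equal two-dimensional periods have equal graph permanents.
\end{corollary}

\begin{proof}
The map $\per$ is then injective.
\end{proof}

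When an identity comes from a change of variables, no conjecture is needed. We write $\omega^2=(dz)^2/f$, which is a rational section of the square of the canonical bundle of $\PP^d$.

\begin{prop}\label{change}
Let $G$ and $G'$ be primitive graphs with $d+1$ loops. Let $\psi:\PP^d\dashrightarrow\PP^d$ be a dominant rational map over $\Q$ of degree $\delta$, such that $\psi^*(\omega'^2)=c^2\omega^2$ with $c\in\Q^\times$. Then $\delta P_2(G')=c^2P_2(G)$, and $G$ and $G'$ have the same extended graph permanent.
\end{prop}

\begin{proof}
The first statement follows from Lemma~\ref{position}. If $J$ is the Jacobian of $\psi$, then $y'=Jy/c$ lifts $\psi$ to a rational map $X_G\dashrightarrow X_{G'}$ which pulls $\omega'$ back to $c\omega$. Resolving its graph over $\Q$ gives a smooth projective variety $Y$ with generically finite surjections onto $X_G$ and $X_{G'}$. Pullback embeds $M(G)$ and $M(G')$ in $H^d(Y)$. The two images are simple and both contain the pullback of $\omega$, so they coincide. Now apply Theorem~\ref{motive}.
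\end{proof}

Note that neither $\psi$ nor $Y$ is required to have good reduction at any prime.

\subsection{Zigzags and doubled cycles}

The zigzag $Z_n$ is obtained by deleting a vertex from the square of a cycle of length $n+2$. Its planar dual $Z_n^*$ has the following description \cite{BS}. Take two adjacent vertices named $0$ and $1$, and a path $v_1,\dots,v_{n-1}$. Join $v_j$ to $0$ for odd $j$ and to $1$ for even $j$. Then join each end of the path to whichever of $0,1$ it is not yet adjacent to. If every $v_j$ is instead first joined to $0$, we obtain the wheel $W_n$ with $n$ spokes.

Place the vertices $0$ and $1$ at the points $0$ and $1$. In $Z_n^*$, place $v_j$ at $z_j$ for odd $j$ and at $1-z_j$ for even $j$. For a suitable orientation,
\begin{equation}\label{zigpoly}
f_{Z_n^*}=(1-z_1)(1-z_{n-1})\prod_{j=1}^{n-1}z_j\prod_{j=1}^{n-2}(1-z_j-z_{j+1}).
\end{equation}

The graph $B_n$ of the introduction is primitive with $2n-2$ loops. Indeed, consider an edge cut of its 4-regular completion. Each $K_{2,2}$ contributes $2$ edges if one of its two pairs is split by the cut. Otherwise it contributes $0$ or $4$, according as its pairs lie on the same side or not. So a cut with at most $4$ edges separates a single vertex.

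Let the special vertex of $B_n$ be the twin of the deleted vertex, and place the other pairs at $(x_i,y_i)$ for $1\le i\le n-1$. Then
\begin{gather*}
f_{B_n}=x_1y_1x_{n-1}y_{n-1}\prod_{i=1}^{n-2}R_i,\\
R_i=(x_i-x_{i+1})(x_i-y_{i+1})(y_i-x_{i+1})(y_i-y_{i+1}).
\end{gather*}

\begin{theorem}\label{landen}
For $n\ge3$ we have $P_2(Z_{2n-2})=2^{\,n-3}P_2(B_n)$, and the graphs $Z_{2n-2}$ and $B_n$ have the same extended graph permanent.
\end{theorem}

\begin{proof}
By \eqref{known} and Lemma~\ref{dualsum} we may replace the zigzag by its dual. Define $\psi$ by $(z_1,\dots,z_{2n-3})=(c_1,b_1,c_2,\dots,b_{n-2},c_{n-1})$, where
\[ c_i=\Big(\frac{x_i+y_i}{x_i-y_i}\Big)^2,\qquad b_i=\frac{(x_iy_i-x_{i+1}y_{i+1})^2}{R_i}. \]
Put $s_i=x_i+y_i$ and $\rho_i=s_{i+1}/s_i$. Then
\begin{equation}\label{pairs}
(dx_i\wedge dy_i)^2=\frac{s_i^4}{16c_i^3}\,(d\log s_i\wedge dc_i)^2,\qquad x_iy_i=\frac{s_i^2(c_i-1)}{4c_i}.
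\end{equation}

Fix $i\le n-2$, and abbreviate $\rho=\rho_i$, $\kappa=1-1/c_i$ and $\kappa'=1-1/c_{i+1}$. Let
\[ U=\kappa-\kappa'\rho^2,\qquad V=\kappa-2\kappa\rho+\kappa'\rho^2,\qquad V'=\kappa-2\kappa'\rho+\kappa'\rho^2, \]
and $\Delta=U^2-4\rho(1-\rho)(\kappa-\kappa'\rho)$. Direct expansion gives $R_i=s_i^4\Delta/16$ and
\begin{gather*}
b_i=\frac{U^2}{\Delta},\qquad \frac{\partial b_i}{\partial\rho}=\frac{4UVV'}{\Delta^2},\\
1-b_i-c_i=-\frac{c_iV^2}{\Delta},\qquad 1-b_i-c_{i+1}=-\frac{c_{i+1}V'^2}{\Delta}.
\end{gather*}
Hence, with $c_i$ and $c_{i+1}$ held fixed,
\begin{equation}\label{step}
\frac{(d\log\rho_i)^2}{R_i}=\frac{c_ic_{i+1}}{s_i^2s_{i+1}^2}\cdot\frac{(db_i)^2}{b_i(1-b_i-c_i)(1-b_i-c_{i+1})}.
\end{equation}

Passing to projective space replaces $\bigwedge_id\log s_i$ by $\pm\bigwedge_id\log\rho_i$. Now substitute \eqref{pairs} and \eqref{step} into $\omega^2$ for $B_n$. Each index $i$ receives the factor $c_i/s_i^2$ exactly twice. So the powers of $s_i$ cancel, and one factor $c_i$ remains in the denominator. The two ends contribute a further factor $16/((1-c_1)(1-c_{n-1}))$. Comparison with \eqref{zigpoly} gives
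\[ \psi^*\big(\omega_{Z^*_{2n-2}}^2\big)=16^{\,n-2}\,\omega_{B_n}^2 . \]

The functions $(x_i-y_i)/s_i$ and $\rho_i$ are birational coordinates on $\PP^{2n-3}$. Each $c_i$ has degree $2$ in $(x_i-y_i)/s_i$, and each $b_i$ has degree $4$ in $\rho_i$. So $\psi$ has degree $2^{n-1}4^{n-2}$, and Proposition~\ref{change} gives both claims.
\end{proof}

For $n=3$ both graphs are $W_4$, and the factor is $1$ as it must be. For $n=4$ the graphs are $Z_6$ and $K_{3,4}$. Their four-dimensional periods are multiple zeta values of weights $9$ and $8$ respectively \cite{census}, so in four dimensions they appear unrelated.

\subsection{Relation to periods in four dimensions}

The periods of wheels \cite{Broadhurst} and zigzags \cite{BS} are known. For even $n\geq4$ they are
\begin{equation}\label{ratio}
P_4(W_n)=\binom{2n-2}{n-1}\zeta(2n-3),\qquad P_4(Z_n)=\frac4n\,P_4(W_n).
\end{equation}
Multiplicative relations among the numbers $4/n$ therefore give identities between periods of 2-sums. To test the permanent on them we need closed formulas. The formula for wheels below is due to Crump \cite{Crump}, who also gave a multiple sum for zigzags. The single sums that we obtain for zigzags were studied in another context by Paule and Schneider \cite{PS}. Let $H_k=\sum_{j=1}^k1/j$.

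\begin{lem}\label{closed}
Modulo $p=2r+1$,
\begin{align*}
h_p(W_n)&\equiv\pm\sum_{k=0}^r(-1)^{kn}\binom rk^{n},\\
h_p(Z_n^*)&\equiv\pm\sum_{k=0}^r\binom rk^{n+2}\big(1+(n+2)(r-2k)H_k\big).
\end{align*}
If $p-1$ divides $n$, then $h_p(W_n)\equiv\pm1/2$ and $h_p(Z_n^*)\equiv\pm n/2$.
\end{lem}

\begin{proof}
The vertices $0$ and $1$ are adjacent, so only our affine chart contributes to the sum in Lemma~\ref{coefficient}. We sum over the path one vertex at a time, using
\[ -\sum_{y\in\F_p}(y-x)^ry^{r+k}=(-1)^k\binom rkx^k\qquad(0\le k\le r). \]
Let $A$ be the operator $x^k\mapsto(-1)^k\binom rkx^k$ on rational polynomials of degree at most $r$, and let $(Tg)(x)=(Ag)(1-x)$. For the wheel, the sum is $\pm A^{n-1}(1-x)^r$ evaluated at $1$, which is the first formula. For $Z_n^*$, by \eqref{zigpoly}, it is $\pm T^{n-1}(1-x)^r$ evaluated at $0$. This is $\pm(T^nx^r)(0)$.

To compute this number, deform $T$ to the operator $T_t:x^k\mapsto\frac{(t)_k}{k!}(1-x)^k$, where $(t)_k$ is the rising factorial. Then $T=T_{-r}$. Let $Q_k(x)={}_2F_1(-k,k+t;t;x)$. The reflection and inversion formulas for Jacobi polynomials give, for generic $t$,
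\begin{gather*}
T_tQ_k={}_2F_1(-k,k+t;1;1-x)=\binom{-t}{k}Q_k,\\
x^r=\sum_{k=0}^r(-1)^k\binom rk\frac{(t+2k)(t)_r}{(t+k)_{r+1}}\,Q_k .
\end{gather*}
We have $Q_k(0)=1$. Putting $t=-r-\epsilon$, we find that $(T_t^nx^r)(0)$ equals
\[ \sum_{k=0}^r\binom rk^{n+2}\frac{r-2k+\epsilon}{\epsilon}\Big(1+\epsilon\big(H_k+(n+1)(H_r-H_{r-k})\big)+O(\epsilon^2)\Big). \]
Under $k\mapsto r-k$ the factor $r-2k$ changes sign. Thus the pole and the terms with $H_r$ cancel, and $-H_{r-k}$ may be replaced by $H_k$. Letting $\epsilon\to0$ shows that $(T^nx^r)(0)$ is the second sum in the statement, for every $n\geq0$.

If $p-1$ divides $n$, the first sum is $r+1\equiv1/2$. The second is $S+(n+2)S'$, where
\[ S=\sum_k\binom rk^2=\binom{2r}r\equiv\pm1,\qquad S'=\sum_k\binom rk^2(r-2k)H_k . \]
The case $n=0$ gives $S+2S'=0$, because $x^r$ vanishes at $0$. So the second sum is $-nS/2$.
\end{proof}

For $p=3$ the lemma gives $h_3(Z_n^*)\equiv\pm n$, in agreement with the table in \cite{CDY}.

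\begin{theorem}\label{fourd}
For every prime $p\geq5$ there are planar primitive graphs $G$ and $G'$, with the same number of loops, such that $P_4(G)=P_4(G')$ and the graph permanents of $G$ and $G'$ at $p$ are different.
\end{theorem}

\begin{proof}
For even integers $a,b,c\geq4$ with $ab=4c$, let
\[ G=Z_a^*\oplus Z_b^*\oplus W_c,\qquad G'=W_a\oplus W_b\oplus Z_c^* . \]
These graphs are planar and primitive, and $P_4(G)=P_4(G')$ by \eqref{known} and \eqref{ratio}.

If $p\ge7$, take $a=b=2(p-1)$ and $c=(p-1)^2$. Lemmas~\ref{dualsum} and \ref{closed} give
\[ h_p(G)\equiv\pm\frac{ab}8\equiv\pm\frac48,\qquad h_p(G')\equiv\pm\frac c8\equiv\pm\frac18 , \]
and $4\not\equiv\pm1\pmod p$.

If $p=5$, take $(a,b,c)=(8,10,20)$. For even $n$ the two sums of Lemma~\ref{closed} are $2+2^n$ and $2+2^{n+2}-3(n+2)$. The three factors of $h_5(G)$ are then $\pm1$, $\pm2$ and $\pm3$, so $h_5(G)\not\equiv0$. On the other hand $h_5(Z_{20}^*)\equiv0$, so $h_5(G')\equiv0$.
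\end{proof}

\section{A connection to modular forms}

The motive $M(G)$ has Hodge types $(\ell-1,0)$ and $(0,\ell-1)$, each occurring once, and it has good reduction away from $2$. So if it is the motive of a newform, that form has weight $\ell$ and its level is a power of $2$. This is the pattern that Crump observed. Theorem~\ref{motive} then identifies the permanent with a Fourier coefficient, and one expects the two-dimensional period to be a Petersson norm. We verify both statements for the pair $P_{6,1}$, $P_{6,4}$, where the match of coefficients was found numerically in \cite{Crump}. Write
\[ \eta(2\tau)^{12}=\sum_{n\geq1}a(n)q^n=q-12q^3+54q^5-88q^7-\cdots. \]

\begin{theorem}
For every odd prime $p$, the graph permanents of $Z_6$ and $K_{3,4}$ at $p$ equal $\pm a(p)$. Moreover, with $\tau=x+iy$,
\[ P_2(Z_6)=2P_2(K_{3,4})=2^{13}\pi^{11}\int_{\Gamma(2)\backslash\mathbb H}|\eta(\tau)|^{24}\,y^4\,dx\,dy . \]
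\end{theorem}

\begin{proof}
By Theorem~\ref{landen} it is enough to treat $K_{3,4}=B_4$, for which we may write $f=\prod_{j=1}^4z_j(z_j-u)(z_j-\lambda)$. Ahlgren \cite{Ahlgren} proved that the sum of $\chi(f)$ over the chart $u=1$ is $2p^3-4p^2-9p-1-a(p)$. The points with $u=0$ and $\lambda=1$ contribute $\big(\sum_z\chi(z^2(z-1))\big)^4=1$, and those with $u=\lambda=0$ contribute $0$. The total is congruent to $-a(p)$, and Lemma~\ref{coefficient} gives the permanent.

For the period, put $u=1$ and $\lambda=\theta_2^4/\theta_3^4$, which identifies $\Gamma(2)\backslash\mathbb H$ with $\C\setminus\{0,1\}$. The form $dz/\sqrt{z(z-1)(z-\lambda)}$ has period lattice $2\pi\theta_3^2(\Z+\tau\Z)$. Each integral over a variable $z_j$ is half the covolume of this lattice, namely $2\pi^2|\theta_3|^4y$. Also $d\lambda=i\pi\theta_2^4\theta_4^4\theta_3^{-4}d\tau$ and $\theta_2\theta_3\theta_4=2\eta^3$. Substituting these into Lemma~\ref{position} gives the formula.
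\end{proof}

In particular, the two zero entries at six loops in the table of \cite{CDY} both express the fact that $3$ divides $a(3)=-12$.

Theorem~\ref{landen} also suggests a converse to Theorem~\ref{main}.

\begin{conjecture}
If two primitive graphs have the same loop number and the same extended graph permanent, then the ratio of their two-dimensional periods is rational.
\end{conjecture}

\noindent The remaining coincidences in the tables of \cite{Crump} are natural cases on which to test it numerically.

\begin{thebibliography}{99}

\bibitem{Ahlgren} S.~Ahlgren, The points of a certain fivefold over finite fields and the twelfth power of the eta function, \emph{Finite Fields Appl.} 8 (2002), 18--33.

\bibitem{ALM} N.~Alon, N.~Linial and R.~Meshulam, Additive bases of vector spaces over prime fields, \emph{J. Combin. Theory Ser. A} 57 (1991), 203--210.

\bibitem{Andre} Y.~Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

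\bibitem{Broadhurst} D.~J. Broadhurst, Evaluation of a class of Feynman diagrams for all numbers of loops and dimensions, \emph{Phys. Lett. B} 164 (1985), 356--360.

\bibitem{Brown} F.~Brown, Notes on motivic periods, \emph{Commun. Number Theory Phys.} 11 (2017), 557--655.

\bibitem{BD} F.~Brown and C.~Dupont, Single-valued integration and double copy, \emph{J. Reine Angew. Math.} 775 (2021), 145--196.

\bibitem{BS} F.~Brown and O.~Schnetz, Single-valued multiple polylogarithms and a proof of the zig-zag conjecture, \emph{J. Number Theory} 148 (2015), 478--506.

\bibitem{Crump} I.~Crump, Properties of the extended graph permanent, \emph{Commun. Number Theory Phys.} 11 (2017), 791--836. See also \emph{Graph invariants with connections to the Feynman period in $\phi^4$ theory}, PhD thesis, arXiv:1704.06350.

\bibitem{CDY} I.~Crump, M.~DeVos and K.~Yeats, Period preserving properties of an invariant from the permanent of signed incidence matrices, \emph{Ann. Inst. Henri Poincar\'e D} 3 (2016), 429--454; arXiv:1505.06987.

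\bibitem{CH} S.~Cynk and K.~Hulek, Higher-dimensional modular Calabi--Yau manifolds, \emph{Canad. Math. Bull.} 50 (2007), 486--503.

\bibitem{DCP} C.~De Concini and C.~Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math. (N.S.)} 1 (1995), 459--494.

\bibitem{DKLNP} C.~Duhr, A.~Klemm, F.~Loebbert, C.~Nega and F.~Porkert, Yangian-invariant fishnet integrals in two dimensions as volumes of Calabi--Yau varieties, \emph{Phys. Rev. Lett.} 130 (2023), 041602.

\bibitem{Faltings} G.~Faltings, Crystalline cohomology and $p$-adic Galois-representations, in \emph{Algebraic Analysis, Geometry, and Number Theory}, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem{Fontaine} J.-M. Fontaine, Repr\'esentations $p$-adiques semi-stables, \emph{Ast\'erisque} 223 (1994), 113--184.

\bibitem{FPR} J.-M. Fontaine and B.~Perrin-Riou, Autour des conjectures de Bloch et Kato: cohomologie galoisienne et valeurs de fonctions $L$, in \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 599--706.

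\bibitem{Fulton} W.~Fulton, A fixed point formula for varieties over finite fields, \emph{Math. Scand.} 42 (1978), 189--196.

\bibitem{Hepp} E.~Panzer, Hepp's bound for Feynman graphs and matroids, \emph{Ann. Inst. Henri Poincar\'e D} 10 (2023), 31--119; arXiv:1908.09820.

\bibitem{PY} E.~Panzer and K.~Yeats, Feynman symmetries of the Martin and $c_2$ invariants of regular graphs, \emph{Combinatorial Theory} 5 (1) (2025), \#10; arXiv:2304.05299.

\bibitem{PS} P.~Paule and C.~Schneider, Computer proofs of a new family of harmonic number identities, \emph{Adv. in Appl. Math.} 31 (2003), 359--378.

\bibitem{census} O.~Schnetz, Quantum periods: a census of $\phi^4$-transcendentals, \emph{Commun. Number Theory Phys.} 4 (2010), 1--47.

\bibitem{Stienstra} J.~Stienstra, Formal group laws arising from algebraic varieties, \emph{Amer. J. Math.} 109 (1987), 907--925.

\bibitem{Tsuji} T.~Tsuji, $p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case, \emph{Invent. Math.} 137 (1999), 233--411.

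\end{thebibliography}

\end{document}
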